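\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\renewcommand{\AA}{\mathbf{A}}
\newcommand{\Qb}{\overline{\QQ}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\nn}{\mathsf{n}}
\newcommand{\fin}{\mathrm{f}}
\newcommand{\Om}{\Omega^{(1)}(\Pi)}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
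\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ch}{ch}
\renewcommand{\Re}{\operatorname{Re}}

\title{Algebraicity of $L$-values for $\GSp_4\times\GL_2$ via normal derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Loeffler and Rivero showed that certain critical values of the degree 8 $L$-function of $\GSp_4\times\GL_2$ are governed by a coherent $H^1$ period and a Petersson norm. We give a simpler proof. One explicit holomorphic differential operator takes the place of the sheaves of nearly holomorphic forms, and the archimedean integral is evaluated by the binomial theorem and Barnes's lemma. The argument needs no hypothesis at the ramified primes, and it applies to the whole critical region $(D)$ rather than to its lower half.
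\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Critical $L$-values for $\GSp_4\times\GL_2$}

Let $\Pi$ and $\sigma$ be unitary cuspidal automorphic representations of $\GSp_4$ and $\GL_2$ over $\QQ$, with central characters of finite order. We assume that $\sigma$ comes from a normalised newform $h$ of weight $\ell$, and that the packet of $\Pi$ is that of a holomorphic Siegel eigenform of weight $(k_1,k_2)$. As in \cite[\S\S1.3, 1.5]{LR}, the packet is taken to be tempered and $\Pi$ is its globally generic member.

Write $L(\Pi\times\sigma,s)$ for the finite part of the degree 8 $L$-function, centred at $s=\frac12$, and put $w=k_1+k_2+\ell-4$. Its critical points fall into three regions, called $(A)$, $(D)$ and $(F)$ in \cite{LR}. Region $(D)$ is given by
\begin{equation}\label{eq:D}
 s\in\tfrac w2+\ZZ,\qquad |2s-1|\le\min\bigl(k_1+k_2-3-\ell,\ \ell-(k_1-k_2+3)\bigr).
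\end{equation}
These conditions force $k_2\ge3$. The part of this region with $\ell\le k_1$ is called $(D^-)$.

\subsection{Known results}

B\"ocherer--Heim \cite{BH}, Saha \cite{Saha} and Morimoto \cite{Morimoto} proved algebraicity theorems in region $(D)$, under various restrictions, with periods built from the Petersson norm of a holomorphic Siegel form.

A second approach uses the generic representation. Harris and Kudla \cite{HK} interpreted its periods over $\GL_2\times_{\GL_1}\GL_2$ as cup products in coherent cohomology. Chen \cite{Chen} used such cup products to express rightmost critical values in terms of Whittaker periods. The main theorem of Loeffler and Rivero \cite{LR} treats all of $(D^-)$, with the $H^1$ Whittaker period $\Om$. It assumes that the central character of $\Pi_p$ is a square whenever $\sigma_p$ is supercuspidal.

\subsection{Our results}

Let $\langle h,h\rangle=\int|h|^2y^{\ell-2}\,dx\,dy$ be the Petersson norm. The definition of $\Om$ is recalled in \S\ref{ss:periods}.

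\begin{theorem}\label{thm:main}
For every $s$ satisfying \eqref{eq:D}, we have
\[
 \frac{L(\Pi\times\sigma,s)}{(2\pi i)^{4s+w}\,\Om\,\langle h,h\rangle}\in\Qb .
\]
The class of $\Om\langle h,h\rangle$ in $\CC^\times/\Qb^\times$ is unchanged by twisting with a Dirichlet character.
\end{theorem}

For $s=j-\frac w2$ the exponent is $4j-w$, and $w$ is the integer called $m$ in \cite{LR}. So Theorem \ref{thm:main} contains the main theorem of that paper, with the local hypothesis and the condition $\ell\le k_1$ both removed.

Like \cite{LR}, we use Novodvorsky's integral. At $s=c/2\ge\frac12$ it involves an Eisenstein series $E$ of weight $c$. On the edge $\ell-c=k_1-k_2+2$ of the region, the integral is a cup product: one restricts a class in $H^1$ of the Siegel threefold to a product of modular curves, and pairs it with $E$ and $\bar h$. The difficulty is to reach the points with $\ell-c=k_1-k_2+2+2t$ and $t>0$. Our proof differs from that of \cite{LR} in three places.

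\begin{enumerate}
\item \emph{Cohomology.} In \cite{LR} the class is lifted to a larger sheaf, cut out of a Hodge filtration, and one needs this lifting to be an isomorphism on a Hecke eigenspace. We differentiate the class $t$ times in the normal direction before restricting it. This is a map of sheaves, so there is no lifting problem.
\item \emph{The archimedean place.} On the Whittaker model, the normal derivative amounts to multiplication by a simple root. The integral at $(c,\ell)$ therefore reduces to the one at the edge point $(c+t,\ell-t)$, which is a case of Barnes's first lemma. We use neither Bessel models nor the comparison of discrete series with degenerate Eisenstein sections.
\item \emph{The ramified primes.} We choose data for which the local integral is a constant, and reach $s<\frac12$ by the functional equation. No comparison of Novodvorsky's local factors with Langlands's is needed. That comparison was the source of the local hypothesis.
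\end{enumerate}

\subsection{Connection with other works}

The period, and the strategy of combining coherent cohomology with Novodvorsky's integral, are those of \cite{HK,LPSZ,Chen,LR}. Loeffler and Rivero suggest in \cite[\S\S1.5, 3.5]{LR} that differential operators on $H^1$ might reach the range $\ell>k_1$. Nearly holomorphic sheaves in higher degree are developed further in \cite{GR}, and the cup product formula is extended to $c=0$ in \cite{GOR}.

The ingredients of our operator are classical: Taylor expansion along the diagonal \cite{EZ,Ibu}, the Rankin--Cohen bracket \cite{Cohen}, the extremal projector of $\mathfrak{sl}_2$, and the dictionary between differential operators and Verma modules (see \cite{KP}). Holomorphic differential operators enter cup products in a similar way in \cite{HK91}. Evaluating Novodvorsky's archimedean integral from a Mellin--Barnes formula is Moriyama's method \cite{Mor02,Mor04}, and the choice of ramified data is a standard device of Rankin--Selberg theory \cite{JPSS,Soudry}. Our contribution is the operator of \S\ref{ss:operator} and the reduction to the edge in \S\ref{ss:regionD}.

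\section{The groups $G$ and $H$ and their Shimura varieties}

\subsection{Groups and Lie algebras}

Let $G=\GSp_4$, defined by $\left(\begin{smallmatrix}0&1_2\\-1_2&0\end{smallmatrix}\right)$. Embed $H=\GL_2\times_{\GL_1}\GL_2$ in $G$ by letting the first factor act on the coordinates $1,3$ and the second on $2,4$. We write elements of $H$ as $g=(g_1,g_2)$. Let $K=U(2)\subset\Sp_4(\RR)$, and let $\fg=\mathfrak{sp}_4(\CC)=\fp^-\oplus\fk\oplus\fp^+$.

In $\mathfrak{sl}_2(\CC)$, put
\begin{equation}\label{eq:sl2}
 A=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
 N=\begin{pmatrix}0&1\\0&0\end{pmatrix},\quad
 T=\begin{pmatrix}0&-i\\i&0\end{pmatrix},\quad
 X=\frac{A+T}2+iN,\quad Y=\frac{A-T}2-iN .
\end{equation}
Then $[T,X]=2X$, $[T,Y]=-2Y$ and $[X,Y]=T$. \emph{Weight} means eigenvalue of $T$, so a holomorphic modular form of weight $k$ has weight $k$ and is killed by $Y$. For a vector $m$ of weight $k$ in any module,
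\begin{equation}\label{eq:comm}
 YX^jm=X^jYm-j(k+j-1)X^{j-1}m .
\end{equation}

Subscripts $1,2$ denote the images of these elements in $\fg$ under the two factors of $H$, and weights for $\fg$ are pairs of eigenvalues of $(T_1,T_2)$. Let $e_{ab}$ be the $2\times2$ matrix units and $\epsilon=e_{12}+e_{21}$. Then $\fp^+$ has basis $X_1$, $X_2$ and
\[
 X_0=\frac12\begin{pmatrix}\epsilon&i\epsilon\\ i\epsilon&-\epsilon\end{pmatrix},
\]
of weights $(2,0)$, $(0,2)$ and $(1,1)$. The element $R=[Y_1,X_0]\in\fk$ is a root vector of weight $(-1,1)$. Multiplying out the matrices gives
\begin{equation}\label{eq:R}
 [R,Y_1]=[R,X_2]=0,\qquad [R,X_0]=-2X_2,\qquad
 \nn:=X_0+R=\begin{pmatrix}e_{12}&i\epsilon\\0&-e_{21}\end{pmatrix}.
\end{equation}

Let $N_G$ be the maximal unipotent subgroup of $G$ consisting of the matrices
\[
 \left(\begin{smallmatrix}1&x&*&*\\0&1&*&y\\0&0&1&0\\0&0&-x&1\end{smallmatrix}\right),
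\]
and let $N_H=N_G\cap H$. Note that $\nn$ lies in the complexified Lie algebra of $N_G$. Let $\psi$ be the character of $\QQ\backslash\AA$ with $\psi_\infty(x)=e^{2\pi ix}$. We take Whittaker models with respect to $\psi(x+y)$ for $\Pi$, and with respect to $\psi^{-1}$ for $\sigma$.

\subsection{Models and coefficient sheaves}

Let $\Gamma\subset\Sp_4(\ZZ)$ and $\Gamma'\subset\SL_2(\ZZ)$ be the principal congruence subgroups of one sufficiently divisible level. We write points of the Siegel half-space $\fH_2$ as $\left(\begin{smallmatrix}z_1&z_0\\z_0&z_2\end{smallmatrix}\right)$, with $y_\nu=\operatorname{Im}z_\nu$. Thus $\fH\times\fH$ is the locus $z_0=0$.

Let $C$ be the compact modular curve of level $\Gamma'$, with Hodge bundle $\omega$. Choose smooth projective toroidal compactifications $S_G$ of $\Gamma\backslash\fH_2$ and $S_H$ of $(\Gamma'\backslash\fH)^2$ for which the natural maps extend to morphisms $\iota\colon S_H\to S_G$ and $S_H\to C\times C$. Each boundary divisor is denoted by $D$.

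Let $V$ be the irreducible representation of $K$ of highest weight $(k_1,4-k_2)$, with a fixed $\Qb$-form. Let $\cV$ be the canonical extension to $S_G$ of the bundle of Siegel modular forms of this weight. Smooth $\cV$-valued $(0,q)$-forms on $\Gamma\backslash\fH_2$ are the same as $K$-maps
\[
 \textstyle\bigwedge^q\fp^-\otimes V\longrightarrow C^\infty(\Gamma\backslash\Sp_4(\RR)),
\]
and a section is holomorphic when its values are killed by $\fp^-$. All these varieties and bundles have models over $\Qb$. We normalise them so that a modular form is $\Qb$-rational exactly when its Fourier coefficients are algebraic.

\subsection{Cohomology}\label{ss:harris}

We use the following description of coherent cohomology, valid for any automorphic bundle $\mathcal W$ on $S_G$, $S_H$ or $C$ \cite[\S\S2--3]{Harris}; see also \cite{HZ,Su}. The $(0,\bullet)$-forms which decrease rapidly at the boundary, together with all their Lie derivatives, give a fine resolution of $\mathcal W(-D)$. Those of moderate growth in the same sense give a fine resolution of $\mathcal W$. In dimension $d$, the Serre duality pairing is $\pm(2\pi i)^{-d}$ times the integral of the wedge product of such representatives.

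\section{A pairing on coherent cohomology}

\subsection{Whittaker periods}\label{ss:periods}

The generic discrete series $\Pi_\infty$ has a minimal $K$-type $\tau$ of highest weight $(k_1,2-k_2)$. It has a basis of vectors $F_b$ of weight $(k_1-k_2+2-b,\,b)$, for $2-k_2\le b\le k_1$, spanning a $\Qb$-form of $\tau$. Their Whittaker functions are normalised in \eqref{eq:moriyama} below. Fix a nonzero $K$-map $\mu\colon\fp^-\otimes V\to\tau$ defined over $\Qb$. Up to a twist, $\mu$ is multiplication of binary forms of degrees $2$ and $k_1+k_2-4$, so it kills no nonzero pure tensor.

Let $W_\fin$ lie in the Whittaker model of $\Pi_\fin$. For $F\in\Pi_\infty$, write $W_F$ for its Whittaker function and $\varphi_F$ for the cusp form with Whittaker function $W_FW_\fin$. Restricted to $\Sp_4(\RR)$, the map
\[
 \xi\colon \fp^-\otimes V\ni x\longmapsto\varphi_{\mu(x)}
\]
is a rapidly decreasing, $\bar\partial$-closed $(0,1)$-form with values in $\cV$.

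Taking all components and all levels together, this construction identifies $\Pi_\fin$, suitably twisted, with its isotypic part in coherent $H^1$ (\cite{HK}, \cite[\S5]{LPSZ}). The $\Qb$-valued functions give a $\Qb$-structure on the Whittaker model, and such a structure is unique up to a scalar. This scalar is the period in the statement of the theorem.

\begin{definition}[{\cite[\S3.2]{LR}}]
The period $\Om\in\CC^\times/\Qb^\times$ is characterised by the property that $[\xi]/\Om\in H^1(S_G,\cV(-D))_\CC$ is $\Qb$-rational whenever $W_\fin$ is $\Qb$-valued.
\end{definition}

Similarly, let $W'_\fin$ be a $\Qb$-valued Whittaker function of $\sigma_\fin$. Let $W'_\infty$ be the Whittaker function of weight $-\ell$ whose value at $\diag(y,1)$ is $y^{\ell/2}e^{-2\pi y}$ for $y>0$ and $0$ for $y<0$. Let $\varphi'\in\sigma$ have Whittaker function $W'_\infty W'_\fin$. On $\SL_2(\RR)$ it is the complex conjugate of a holomorphic cusp form $h'$ with algebraic Fourier coefficients.

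By Shimura's lemma \cite{Shi76}, we have $\langle f,h'\rangle\in\Qb\,\langle h,h\rangle$ for every cusp form $f$ of weight $\ell$ with algebraic coefficients. By Serre duality on $C$, this says that
\begin{equation}\label{eq:eta}
 \eta=\bigl[\overline{h'}\,y^{\ell-2}\,d\bar z\bigr]\big/\langle h,h\rangle\in H^1(C,\omega^{2-\ell})_\CC\quad\text{is $\Qb$-rational.}
\end{equation}

Twisting by a Dirichlet character changes neither the restrictions of forms to $\Sp_4(\RR)$ and $\SL_2(\RR)$, nor the algebraicity of $W_\fin$ and $W'_\fin$. So it does not change $\Om$. Taking $f=h'$ to be the conjugate of the newform of a twist of $\sigma$, we see that it does not change $\langle h,h\rangle$ modulo $\Qb^\times$ either. This proves the second assertion of Theorem \ref{thm:main}.

\subsection{Choosing the parameters}\label{ss:parameters}

Until \S\ref{s:conclusion} we fix a point $s=c/2\ge\frac12$ of region $(D)$, and set
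\[
 t=\tfrac12\bigl(\ell-c-(k_1-k_2+2)\bigr).
\]
Conditions \eqref{eq:D} say that $t\in\ZZ_{\ge0}$ and $\ell-t\le k_1$. Also $\ell-t=k_1-k_2+2+c+t\ge3$. The second weights occurring in $V$ are $4-k_2,\dots,k_1$. Hence there is a $\Qb$-rational weight vector $v\in V$ of second weight $\ell-t-1$, and $Rv\ne0$.

Let $M=\Sym(\fp^+)\otimes V$ be the $\fg$-module induced from $V$, with $\fp^-$ acting trivially on $V$. It is graded, and $\fp^-$ lowers the degree by one. Since $t+1\le\ell-2$, we may define
\[
 u=\sum_{j=0}^{t+1}\frac{(\ell-2-j)!}{j!\,(\ell-2)!}\,X_2^jY_2^jX_0^{t+1}v,\qquad u_j=Y_1^ju .
\]

\begin{lemma}\label{lem:u}
For $0\le j\le t+1$, the vector $u_j$ has degree $t+1-j$ and weight $(4-c-2j,\ell)$. It is killed by $Y_2$, and
\begin{equation}\label{eq:uj}
 u_j\equiv\frac{(t+1)!}{(t+1-j)!}\,X_0^{t+1-j}R^jv\pmod{X_2M}.
\end{equation}
Moreover $u_{t+2}=0$.
\end{lemma}

\begin{proof}
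The degrees and weights follow from the definitions, and $u_{t+2}=0$ by degree. Put $m=X_0^{t+1}v$, which has second weight $\ell$. By \eqref{eq:comm},
\[
 Y_2X_2^jY_2^jm=X_2^jY_2^{j+1}m-j(\ell-1-j)X_2^{j-1}Y_2^jm .
\]
Since $Y_2^{t+2}m=0$, the sum for $Y_2u$ telescopes to $0$. As $Y_1$ commutes with $Y_2$, we get $Y_2u_j=0$.

The operators $Y_1$, $X_0$ and $R$ commute with $X_2$, so they act on $M/X_2M$. There $R$ commutes with $X_0$ and $Y_1$, by \eqref{eq:R}. Now \eqref{eq:uj} follows from $u\equiv m$, $[Y_1,X_0]=R$ and $Y_1V=0$.
\end{proof}

\subsection{The differential operator}\label{ss:operator}

Let $E$ be a holomorphic modular form of weight $c$ and level $\Gamma'$ with algebraic Fourier coefficients. If $c=2$, we allow the addition of an algebraic multiple of the series $E_2^*=-\frac3{\pi y}+1-24q-\cdots$. Write $E^{\rm hol}$ for the holomorphic part of $E$. Viewing $E$ as a function on $\SL_2(\RR)$, put
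\begin{equation}\label{eq:Ej}
 E^{[0]}=-YE,\qquad E^{[j+1]}=\frac{X^jE}{j!\,(c)_j}\quad(j\ge0),
\end{equation}
where $(c)_j=c(c+1)\cdots(c+j-1)$. Then $E^{[0]}$ is a constant in $\pi^{-1}\Qb$, which is zero unless $c=2$. By \eqref{eq:comm},
\begin{equation}\label{eq:chain}
 YE^{[0]}=0,\qquad YE^{[j+1]}=-E^{[j]} .
\end{equation}

We extend any linear map $f$ from $V$ to functions on (an open subset of) $\Sp_4(\RR)$ to all of $M$, by the rule $f(P\otimes v')=P\cdot f(v')$ for $P\in\Sym(\fp^+)$. If $f$ is a holomorphic section of $\cV$, this extension is $\fg$-linear. Define a function on $\SL_2(\RR)^2$ by
\begin{equation}\label{eq:operator}
 \cD f(g)=\sum_{j=0}^{t+1}E^{[j]}(g_1)\,f(u_j)(g).
\end{equation}

\begin{proposition}\label{prop:operator}
Let $\mathcal L=\omega^2\boxtimes\omega^\ell$, pulled back to $S_H$.
\begin{enumerate}
\item $\pi^{-t}\cD$ is a holomorphic differential operator $\cV(-D)\to\iota_*\bigl(\mathcal L(-D)\bigr)$, defined over $\Qb$.
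\item The map induced by $\cD$ on $H^1$ sends the class of a rapidly decreasing form $\xi$ to the class of the form whose value on $Y_\nu$ is $\cD\bigl(\xi(Y_\nu\otimes\,\cdot\,)\bigr)$, for $\nu=1,2$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $f$ be a local holomorphic section. By Lemma \ref{lem:u}, $\cD f$ has weight $(2,\ell)$ and is killed by $Y_2$. By \eqref{eq:chain}, the sum for $Y_1\cD f$ telescopes to $E^{[t+1]}f(u_{t+2})=0$. So $\cD f$ is a holomorphic section of $\mathcal L$. The formula \eqref{eq:operator} preserves rapid decrease, so by \S\ref{ss:harris} it maps sections of $\cV(-D)$ to sections of $\mathcal L(-D)$.

We now write $\cD$ in coordinates. The elements of $\fp^+$ act as Maass--Shimura operators \cite[\S\S12--14]{Shi00}. Thus the functions on $\fH\times\fH$ corresponding to $f(u_j)$ and $X^jE$ are polynomials in $y_1^{-1},y_2^{-1}$ with holomorphic coefficients. Their constant terms are obtained on replacing each $X_\nu$ by $2i\,\partial/\partial z_\nu$, and $E$ by $E^{\rm hol}$. Being holomorphic, $\cD f$ equals its constant term. It is therefore a $\Qb$-linear combination, independent of $f$, of the expressions
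\[
 \partial_{z_1}^{\,j}E^{\rm hol}\cdot\partial^\alpha f_*\big|_{z_0=0}\quad(j+|\alpha|=t),
 \qquad\quad
 \pi^{-1}\,\partial^\alpha f_*\big|_{z_0=0}\quad(|\alpha|=t+1),
\]
where $f_*$ runs over the coordinates of $f$. Each derivative multiplies a Fourier coefficient by an element of $2\pi i\,\QQ$. So $\pi^{-t}\cD$ preserves algebraicity of Fourier expansions.

Finally, take a $\Qb$-rational section of $\cV$ on a Zariski open set meeting the image of $\iota$. Since the Hodge line bundle is ample on the minimal compactification, the section is a quotient $f_1/f_2$ of Siegel modular forms with algebraic coefficients, where $f_2$ is scalar-valued and $f_2|_{z_0=0}\neq0$. Then $\pi^{-t}f_2^{\,t+2}\,\cD(f_1/f_2)$ is a holomorphic modular form on $\fH\times\fH$ with algebraic coefficients. Hence $\pi^{-t}\cD(f_1/f_2)$ is $\Qb$-rational.

(2) Extend $\cD$ to smooth $(0,q)$-forms as follows: apply the coordinate expression above to the coefficient of each monomial in the $d\bar z_\nu$, and set $d\bar z_0=0$. This extension commutes with $\bar\partial$. We claim that its value at $\mathbf Y\in\bigwedge^q\langle Y_1,Y_2\rangle$ is given by \eqref{eq:operator} applied to $\xi(\mathbf Y\otimes\,\cdot\,)$.

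Suppose first that $\xi=\bar\alpha\otimes f$ locally, with $\alpha$ a holomorphic $q$-form and $f$ a holomorphic section. The function $\bar\alpha(\mathbf Y)$ on the group is killed by $\fp^+$, so both expressions equal $\bar\alpha(\mathbf Y)\,\cD f$. Such forms span the jets of each finite order at any point, and both expressions are differential operators in $\xi$. This proves the claim.

The claim shows that the extension is equivariant for $\Gamma'\times\Gamma'$ and preserves rapid decrease. It is thus a map between the fine resolutions of \S\ref{ss:harris} extending the map of sheaves in (1), and so it computes the induced map on cohomology.
\end{proof}

\subsection{Rationality of the pairing}

Define $\theta\colon M\to\Pi_\infty$ by
\[
 \theta(P\otimes v')=P\cdot\mu(Y_1\otimes v').
\]
This map lowers weights by $(2,0)$ and commutes with $\fp^+$. It also commutes with $R$, because $[R,Y_1]=0$.

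We give $\SL_2(\RR)$ the measure $y^{-2}\,dx\,dy\,dk$, with $\SO_2$ of volume $1$. Compact open subgroups of $p$-adic groups are given rational volume.

\begin{corollary}\label{cor:pairing}
If $W_\fin$ and $W'_\fin$ are $\Qb$-valued, then
\[
 \sum_{j=0}^{t+1}\int_{(\Gamma'\backslash\SL_2(\RR))^2}\varphi_{\theta(u_j)}(g)\,E^{[j]}(g_1)\,\varphi'(g_2)\,dg\ \in\ \pi^t\,\Om\,\langle h,h\rangle\,\Qb .
\]
\end{corollary}

\begin{proof}
By Proposition \ref{prop:operator} and \eqref{eq:eta}, the classes
\[
 \pi^{-t}\,\cD[\xi]/\Om\in H^1(S_H,\mathcal L(-D)),\qquad \mathrm{pr}_2^*\eta\in H^1(S_H,\mathcal O\boxtimes\omega^{2-\ell})
\]
are $\Qb$-rational. So is the Kodaira--Spencer map $(\omega^2\boxtimes\omega^2)(-D)\to\Omega^2_{S_H}$, which is multiplication by $(2\pi i)^2dz_1\wedge dz_2$. The Serre duality pairing of the two classes is therefore algebraic.

We compute this pairing by \S\ref{ss:harris}. The two factors $(2\pi i)^{\pm2}$ cancel. Since $\eta$ involves $d\bar z_2$, only the value of $\cD\xi$ on $Y_1$ contributes, and this value is $\sum_jE^{[j]}\varphi_{\theta(u_j)}$. Hence the pairing is a nonzero algebraic multiple of the displayed sum divided by $\pi^t\Om\langle h,h\rangle$.
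\end{proof}

\section{Novodvorsky's zeta integral}

\subsection{Expression via coherent cohomology}

Let $\chi$ be the product of the central characters of $\Pi$ and $\sigma$, so that $\chi_\infty=\operatorname{sgn}^c$. Let $\Phi=\Phi_\infty\Phi_\fin$ be a Schwartz function on $\AA^2$, with $\Phi_\infty(x,y)=(x+iy)^ce^{-\pi(x^2+y^2)}$ and with $\Phi_\fin$ taking values in $\Qb$. Put
\[
 f^\Phi(g,s)=|\det g|^s\int_{\AA^\times}\Phi\bigl((0,a)g\bigr)\chi(a)|a|^{2s}\,d^\times a,\qquad
 E(g,s)=\sum_{\gamma\in B(\QQ)\backslash\GL_2(\QQ)}f^\Phi(\gamma g,s),
\]
where $B$ is the upper triangular subgroup. On $\SL_2(\RR)$, the function $E(\cdot,s)$ has weight $c$ and corresponds to
\[
 \tfrac12\,i^c\,\pi^{-s-c/2}\,\Gamma(s+\tfrac c2)\,y^{s-c/2}\sum_{(m,n)\in\QQ^2\setminus 0}\frac{\Phi'(m,n)}{(mz+n)^c\,|mz+n|^{2s-c}},
 \qquad \Phi'=\int_{\hat\ZZ^\times}\Phi_\fin(a\,\cdot)\chi(a)\,d^\times a .
\]
By Hecke's computation of the Fourier expansion \cite{Hecke}, this series is regular at $s=c/2$, and its value there is a form of the kind allowed in \S\ref{ss:operator}.

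Define $E^{[j]}(\cdot,s)$ by the formulae \eqref{eq:Ej}, for every $s$, and set
\[
 Z(s)=\sum_{j=0}^{t+1}\int_{\AA^\times H(\QQ)\backslash H(\AA)}\varphi_{\theta(u_j)}(g)\,E^{[j]}(g_1,s)\,\varphi'(g_2)\,dg .
\]
This function is meromorphic, and regular at $s=c/2$. Since $H(\AA)=H(\QQ)H(\RR)^+H(\hat\ZZ)$, the value $Z(c/2)$ is a finite rational linear combination of the sums in Corollary \ref{cor:pairing}, formed with translates of $W_\fin$, $\Phi_\fin$ and $W'_\fin$ by elements of $H(\hat\ZZ)$. These translates are again $\Qb$-valued, so
\begin{equation}\label{eq:global}
 Z(c/2)\in\pi^t\,\Om\,\langle h,h\rangle\,\Qb .
\end{equation}

\subsection{Eulerian factorisation}

We recall Novodvorsky's formula (\cite{Nov}; see also \cite[\S\S8--9]{LPSZ}). For factorisable data and $\Re s\gg0$, each integral in $Z(s)$ is the product over all places of the integrals of $W(g)f(g_1,s)W'(g_2)$ over $\QQ_v^\times N_H(\QQ_v)\backslash H(\QQ_v)$, where $f$ is the local section. At a prime $p$ this local integral is
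\[
 Z_p(s)=\int_{N_H(\QQ_p)\backslash H(\QQ_p)}W_p(g)\,W'_p(g_2)\,\Phi_p\bigl((0,1)g_1\bigr)\,|\det g_1|^s\,dg .
\]
For normalised spherical data, which are $\Qb$-valued, it equals $L(\Pi_p\times\sigma_p,s)$.

\begin{lemma}\label{lem:local}
For any prime $p$, there are $\Qb$-valued $W_p$, $W'_p$, $\Phi_p$ such that $Z_p(s)$ is a nonzero rational constant.
\end{lemma}

\begin{proof}
Put $\jmath(g)=(\diag(\det g,1),g)\in H$ for $g\in\GL_2$, and $B_m=(0,1)+p^m\ZZ_p^2$. By ``level $p^m$'' we mean invariance under the principal congruence subgroup modulo $p^m$.

Choose $\Qb$-valued Whittaker functions $W_0$ and $W_0'$ of $\Pi_p$ and $\sigma_p$, equal to $1$ at the identity, both of level $p^j$ with $j\ge1$. Let $W'_p(g)$ be the average of $\psi(x)W_0'\left(g\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)\right)$ over $x\in p^{-j}\ZZ_p$. Then $W'_p(\diag(y,1))=\ch_{1+p^j\ZZ_p}(y)$.

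Choose $m\ge j$ such that $W'_p$ has level $p^m$. Let $n(x,y)\in N_G$ be the element of the unipotent radical of the Klingen parabolic with first row $(1,x,0,y)$. If $g$ has bottom row $(\gamma,\delta)$, then
\[
 W_0\bigl(\jmath(g)n(x,y)\bigr)=\psi(\delta x-\gamma y)\,W_0(\jmath(g)).
\]
Let $W_p(g)$ be the average of $\psi(-x)W_0(g\,n(x,y))$ over $x,y\in p^{-m}\ZZ_p$. Then $W_p(\jmath(g))=W_0(\jmath(g))\ch_{B_m}\bigl((0,1)g\bigr)$. Both averages are finite sums, so $W_p$ and $W'_p$ are $\Qb$-valued.

Finally choose $r\ge m$ such that $W_p$ has level $p^r$, and take $\Phi_p=\ch_{B_r}$. With $\doteq$ denoting equality up to a positive rational constant, we get
\begin{align*}
 Z_p(s)&\doteq\int_{\left(\begin{smallmatrix}1&*\\0&1\end{smallmatrix}\right)\backslash\GL_2(\QQ_p)}W_p(\jmath(g))\,W'_p(g)\,|\det g|^{s-1}\,dg\\
 &\doteq\int_{\QQ_p^\times}W_0\bigl(\jmath(\diag(y,1))\bigr)\,W'_p(\diag(y,1))\,|y|^{s-2}\,d^\times y\ \doteq\ 1.\qedhere
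\end{align*}
\end{proof}

We use these data at the primes of a finite set $\Sigma$ containing the ramified primes, and spherical data elsewhere.

It remains to write down the archimedean factor. For a $K$-finite $F\in\Pi_\infty$, put $W_F(a_1,a_2)=W_F(\diag(a_1,a_2,a_1^{-1},a_2^{-1}))$. This function has moderate growth, and decreases rapidly as $a_1/a_2$ or $a_2$ tends to infinity. So for $\Re s\gg0$ we can define
\[
 \Lambda^b_s(F)=\int_0^\infty\!\!\int_0^\infty W_F(a_1,a_2)\,a_1^{2s-2}\,a_2^{b-2}\,e^{-2\pi a_2^2}\,d^\times a_1\,d^\times a_2 .
\]
Let $f_\infty$ be the archimedean component of $f^\Phi$, and define $f^{[j]}_\infty$ as in \eqref{eq:Ej}. The archimedean integrands are supported on $H(\RR)^+$ and are invariant under $\SO_2\times\SO_2$. The Iwasawa decomposition therefore gives
\begin{equation}\label{eq:euler}
 Z(s)\doteq Z_\infty(s)\,L^\Sigma(\Pi\times\sigma,s),\qquad
 Z_\infty(s):=\sum_{j=0}^{t+1}f^{[j]}_\infty(1,s)\,\Lambda_s^\ell(\theta(u_j)),
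\end{equation}
where $L^\Sigma$ omits the Euler factors in $\Sigma$.

\section{Archimedean zeta integrals}

\subsection{Moriyama's result}

We quote the formula of \cite[Proposition 7]{Mor04}, for the Blattner parameter $(k_1,2-k_2)$. We have taken complex conjugates, absorbed algebraic constants into the $F_b$, and fixed the overall scalar. It reads
\begin{multline}\label{eq:moriyama}
 W_{F_b}(a_1,a_2)=\pi^{-(3k_1+k_2+3)/2}\,e^{-2\pi a_2^2}\iint(4\pi^3a_1^2)^{(k_1-k_2+3-b-s_1)/2}\,(4\pi a_2^2)^{(b-s_2)/2}\\
 \times\Gamma\bigl(\tfrac{s_1+s_2+1}2+k_2-2\bigr)\,\Gamma\bigl(\tfrac{s_1+s_2+1}2\bigr)\,\Gamma\bigl(\tfrac{s_1}2\bigr)\,\Gamma\bigl(-\tfrac{s_2}2\bigr)\,(s_1)_{b+k_2-2}\,\frac{ds_1\,ds_2}{(2\pi i)^2}.
\end{multline}
The integrals run over vertical lines with $\Re s_1>0>\Re s_2$ and $\Re(s_1+s_2)>-1$.

\begin{remark}
The overall scalar depends only on $(k_1,k_2)$, and is part of the definition of $\Om$. In \cite{LR} it is likewise fixed so as to normalise the zeta integral. With our choice, $Z_\infty(c/2)$ is an algebraic multiple of the archimedean $L$-factor when $t=0$.
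\end{remark}

\begin{lemma}\label{lem:barnes}
For $2\le b\le k_1$, there is a constant $\gamma_b\in\Qb^\times$ such that
\[
 \Lambda_s^b(F_b)=\gamma_b\,2^{-4s}\,\pi^{3-3s-(3k_1+k_2+b)/2}\,
 \Gamma\bigl(s+\tfrac{k_1+k_2-2-b}2\bigr)\,\Gamma\bigl(s+\tfrac{k_1+k_2-4+b}2\bigr)\,\Gamma\bigl(s+\tfrac{k_1-k_2+b}2\bigr).
\]
\end{lemma}

\begin{proof}
Insert \eqref{eq:moriyama} into the definition of $\Lambda^b_s$. The integral over $a_2$ contributes $\frac12(4\pi)^{1-b/2}\,\Gamma(b-1-\frac{s_2}2)$. Barnes's first lemma \cite[\S14.52]{WW} states that
\[
 \frac1{2\pi i}\int\Gamma(\alpha+z)\Gamma(\beta+z)\Gamma(-z)\Gamma(\delta-z)\,dz=\frac{\Gamma(\alpha)\Gamma(\beta)\Gamma(\alpha+\delta)\Gamma(\beta+\delta)}{\Gamma(\alpha+\beta+\delta)},
\]
for a contour separating the increasing and decreasing sequences of poles. Apply it with $z=\frac{s_2}2$, $\beta=\frac{s_1+1}2$, $\alpha=\beta+k_2-2$ and $\delta=b-1$.

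Here $\alpha+\beta+\delta=s_1+b+k_2-2$, so $(s_1)_{b+k_2-2}/\Gamma(\alpha+\beta+\delta)=1/\Gamma(s_1)$. By the duplication formula, $\Gamma(\frac{s_1}2)\Gamma(\beta)/\Gamma(s_1)=2^{1-s_1}\sqrt\pi$. By Mellin inversion, the integral over $a_1$ sets $s_1=2s+k_1-k_2+1-b$ and contributes $(4\pi^3)^{1-s}$. The surviving factors $\Gamma(\alpha)\Gamma(\alpha+\delta)\Gamma(\beta+\delta)$ are those in the statement.
\end{proof}

\subsection{Region $(D)$}\label{ss:regionD}

\begin{proposition}\label{prop:arch}
The function $Z_\infty(s)$ extends holomorphically to $\Re s>0$, and $Z_\infty(c/2)\in\pi^{t-2c-w}\,\Qb^\times$.
\end{proposition}

\begin{proof}
We start with two properties of $\Lambda$. If $F$ has second weight $\ell-2$, then \eqref{eq:sl2} gives
\[
 W_{X_2F}(a_1,a_2)=\bigl(\tfrac12(a_2\partial_{a_2}+\ell-2)-2\pi a_2^2\bigr)W_F(a_1,a_2).
\]
Integrating by parts in $a_2$, we find $\Lambda^\ell_s(X_2F)=0$. Hence $\Lambda_s^\ell\circ\theta$, on vectors of second weight $\ell$, depends only on their class modulo $X_2M$.

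Next, \eqref{eq:R} gives $W_{\nn F}(a_1,a_2)=2\pi i\,(a_1/a_2)\,W_F(a_1,a_2)$ for every $F$. Since $\theta$ commutes with $\nn=X_0+R$, it follows that for $0\le k\le t+1$,
\begin{equation}\label{eq:lambda}
 \lambda_k(s):=\Lambda^\ell_s\bigl(\theta(\nn^kR^{t+1-k}v)\bigr)=(2\pi i)^k\,\Lambda^{\ell-k}_{s+k/2}\bigl(\mu(Y_1\otimes R^{t+1-k}v)\bigr).
\end{equation}
The vector $\mu(Y_1\otimes R^{t+1-k}v)$ is zero if $\ell-k>k_1$. Otherwise it is a nonzero algebraic multiple of $F_{\ell-k}$, and $\ell-k\ge2$. Since $\ell\le k_1+k_2-3$, Lemma \ref{lem:barnes} shows that every $\lambda_k$ is holomorphic for $\Re s>0$.

Modulo $X_2M$, the operators $X_0$ and $R$ commute, and $X_0=\nn-R$. So \eqref{eq:uj} shows that each $\Lambda^\ell_s(\theta(u_j))$ is a linear combination of the $\lambda_k(s)$, and is holomorphic for $\Re s>0$ too.

Now consider the sections. We have $f_\infty(1,s)=i^c\pi^{-s-c/2}\Gamma(s+\frac c2)$. Any section $f$ of the same induced representation satisfies $Af(1)=2sf(1)$ and $Nf(1)=0$. So \eqref{eq:sl2} gives
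\[
 f_\infty^{[0]}(1,s)=(\tfrac c2-s)\,f_\infty(1,s),\qquad
 f_\infty^{[j+1]}(1,s)=\frac{(s+\frac c2)_j}{j!\,(c)_j}\,f_\infty(1,s).
\]
This proves the holomorphy of $Z_\infty$. At $s=c/2$ the first coefficient vanishes, and the others become $f_\infty(1,\frac c2)/j!$. By \eqref{eq:uj} and the binomial theorem,
\[
 \sum_{j=0}^t\frac{u_{j+1}}{j!}\equiv(t+1)\sum_{j=0}^t\binom tjX_0^{t-j}R^{j+1}v\equiv(t+1)\,\nn^tRv\pmod{X_2M}.
\]
Therefore
\[
 Z_\infty(c/2)=(t+1)\,f_\infty(1,\tfrac c2)\,\lambda_t(\tfrac c2).
\]

Since $\ell-t\le k_1$, formula \eqref{eq:lambda} shows that $\lambda_t(\frac c2)$ is a nonzero algebraic multiple of $\pi^t\Lambda^{\ell-t}_{(c+t)/2}(F_{\ell-t})$. This is the integral at the edge point $(c+t,\ell-t)$. There the three Gamma factors of Lemma \ref{lem:barnes} have arguments
\[
 k_2-2,\qquad c+t+k_1-1,\qquad c+t+k_1-k_2+1,
\]
all of which are positive integers. So $Z_\infty(c/2)$ is a nonzero algebraic multiple of $\pi^e$, where
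\[
 e=-c+t+3-\tfrac32(c+t)-\tfrac12(3k_1+k_2+\ell-t)=t-2c-w.\qedhere
\]
\end{proof}

\section{Conclusions}\label{s:conclusion}

We need some standard facts about the $L$-function. The generic representation $\Pi$ has a strong transfer to $\GL_4$, which is either cuspidal or an isobaric sum of two cuspidal representations of $\GL_2$ (\cite{AS}, \cite[Theorem 12.1]{GT}). Thus $L(\Pi\times\sigma,s)$ is a Rankin--Selberg $L$-function, and satisfies the usual functional equation \cite{JPSS}.

The exponents of a unitary generic representation of $\GL_4(\QQ_p)$ are less than $\frac12$ in absolute value, and $\sigma_p$ is tempered. So no Euler factor has a pole in $\Re s\ge\frac12$. The transfer is regular algebraic up to a twist, so the local parameters are defined over $\Qb$ \cite{Clozel,Henniart}. Hence, at any $s\in\frac12\ZZ$, the Euler factors (when finite) and the global $\varepsilon$-factor lie in $\Qb^\times$ \cite[\S5]{Deligne}.

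\begin{proof}[Proof of Theorem \ref{thm:main}]
Twisting was dealt with in \S\ref{ss:periods}. Suppose first that $s=c/2\ge\frac12$. By \eqref{eq:global}, \eqref{eq:euler} and Proposition \ref{prop:arch}, the function $L^\Sigma$ is regular at $c/2$, and
\[
 L^\Sigma(\Pi\times\sigma,\tfrac c2)\in\pi^{2c+w}\,\Om\,\langle h,h\rangle\,\Qb .
\]
The Euler factors in $\Sigma$ are finite and algebraic at this point. Since $2c=4s$, the theorem holds for $s$.

Now suppose $s<\frac12$. The point $1-s$ also satisfies \eqref{eq:D}, and the dual $L$-function is that of $\Pi\times(\sigma\otimes\chi^{-1})$. The archimedean factor of both $L$-functions is
\[
 L_\infty(s)=\Gamma_\CC\bigl(s+\tfrac{k_1+k_2-4+\ell}2\bigr)\,\Gamma_\CC\bigl(s+\tfrac{k_1+k_2-2-\ell}2\bigr)\,\Gamma_\CC\bigl(s+\tfrac{k_1-k_2+\ell}2\bigr)\,\Gamma_\CC\bigl(s+\tfrac{\ell-k_1+k_2-2}2\bigr),
\]
where $\Gamma_\CC(s)=2(2\pi)^{-s}\Gamma(s)$. At every point of region $(D)$ the four arguments are positive integers with sum $4s+w$, so $L_\infty(s)\in\pi^{-4s-w}\,\Qb^\times$. The functional equation, the case already proved and the invariance of the period under twisting now give
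\[
 \pi^{-4s-w}L(\Pi\times\sigma,s)\ \in\ \Qb\cdot\pi^{-4(1-s)-w}L\bigl(\Pi\times(\sigma\otimes\chi^{-1}),1-s\bigr)\ \subseteq\ \Qb\cdot\Om\,\langle h,h\rangle .\qedhere
\]
\end{proof}

\end{document}
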